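\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{cexample}{Counterexample}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Necessary and sufficient stability conditions for Lax systems\\ and the multidimensional rigid body}
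\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Izosimov, an equilibrium of a Hermitian Lax system is stable if its spectral curve has rational components and real singular points, and several further assumptions hold. We remove the further assumptions on the curve and on the leading coefficient, and we prove converse statements which do not rely on non-resonance. The condition becomes necessary and sufficient for an explicit class of flows on matrix polynomials of any size and degree. It also decides the stability of every equilibrium of the free $n$-dimensional rigid body with an arbitrary positive definite mass tensor. In particular, all exotic stationary rotations are unstable.
\end{abstract}

\section{Introduction}

Many integrable systems of classical mechanics can be written as
\begin{equation}\label{lax}
\dot L_\lambda=[L_\lambda,A_\lambda(L)],
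\end{equation}
where $L_\lambda$ is a matrix polynomial in $\lambda$ which, after a suitable normalization, is Hermitian for real $\lambda$. The \emph{spectral curve} $\det(L_\lambda-\mu\E)=0$ is preserved by the flow, and one may ask what it says about the Lyapunov stability of an equilibrium.

Izosimov \cite{Iz} found a sufficient condition. Its two essential requirements are that all components of the curve have genus zero and that all its singular points are real. His theorem also assumes that the leading coefficient of $L_\lambda$ has simple spectrum, that the components are smooth, that they intersect with order at most two, and that the gauge orbit meets the phase space in a discrete set. For nodal curves and a simple leading coefficient, he later showed that the real structure at the nodes determines the Williamson type of a singularity \cite{IzSing}.

Two questions remain. The first concerns systems with symmetry. There the leading coefficient has multiple eigenvalues, and the curve may have multiple components. The second is whether the condition is necessary. The general converse discussed in \cite[Remarks 2.1 and 3.3]{Iz} assumes that the system is non-resonant, which is hard to verify.

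Both questions arise for the free $n$-dimensional rigid body. If the mass tensor has simple spectrum, the stable \emph{regular} equilibria, that is, rotations in planes spanned by principal axes, are described in \cite{IzNonlin,Iz}; see \cite{FM,BCRT} for earlier work in dimension four. For $n\ge4$ there are also \emph{exotic} equilibria \cite{BCRT,IzNote}. Birtea, Ca\c{s}u, Ratiu and Turhan \cite{BCRT} showed that for $n=4$ these form curves which are stable as sets, with a possible drift along the curve. The instability of exotic equilibria was announced in \cite{IzVest}, but, as explained in \cite[Section 2.1]{IzNonlin} and \cite[Remark 6.3]{Iz}, the argument needs a non-resonance statement whose proof was not completed. We know of no later proof, and of no classification for bodies with multiple eigenvalues of the mass tensor.

This paper has three main results.

Theorem \ref{thmStab} is a stability theorem with no restriction on the leading coefficient, on the type of the singular points, or on the multiplicities of the components. It also takes the Noether integrals of a symmetric system into account.

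Theorem \ref{thmConv} is a converse for the standard commuting flows on Hermitian matrix polynomials with a simple leading coefficient. It replaces non-resonance by the requirement that each of two explicit lists of $n$ numbers has no repetitions.

Theorem \ref{thmBody} shows that the condition of Theorem \ref{thmStab} is necessary and sufficient for all equilibria of all free rigid bodies with positive definite mass tensor, and expresses it by explicit inequalities. As a simpler first example, we treat Mishchenko--Fomenko tops on compact Lie algebras.

The instability proofs rest on one idea. We deform the equation within its hierarchy of commuting flows in such a way that every equilibrium survives. Under the original flow, the deformed equilibrium then moves slowly, but along a path whose size does not shrink with the deformation. For matrix polynomials the deformation is the shift $\lambda\mapsto\lambda+s$. For the rigid body it replaces the mass tensor $J$ by $\sqrt{J^2+c\E}$.

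\section{Stability and instability for commuting flows}

As in \cite{Iz}, stability means Lyapunov stability with respect to all perturbations in the phase space. The following fact is standard; see \cite[Proposition 2.1]{Iz}.

\begin{proposition}\label{isolated}
A point which is isolated in a joint level set of finitely many continuous first integrals is a stable equilibrium.
\end{proposition}

For the rest of this section, vector fields are smooth and complete, and $g_v^t$ is the flow of $v$. We call a field $w$ a \emph{drift} of $v$ at a point $x$ if there are points $x_j\to x$, numbers $\varepsilon_j>0$, and fields $w_j$ converging to $w$ in $C^1$ on compact sets, such that
\[
[v,w_j]=0,\qquad v(x_j)=\varepsilon_jw_j(x_j).
\]

\begin{proposition}\label{drift}
Let $x_0$ be a stable equilibrium of $v$, and let $w$ be a drift of $v$ at every point of a set $Z\ni x_0$. Then for each neighborhood $U$ of $x_0$ there is a neighborhood $V$ such that $g_w^t(V\cap Z)\subset U$ for all $t\ge0$. In particular, $w(x_0)=0$.
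\end{proposition}

\begin{proof}
We may assume that $U$ is closed. Choose an open set $V\ni x_0$ with $g_v^t(V)\subset U$ for $t\ge0$. Let $x\in V\cap Z$, and take $x_j,\varepsilon_j,w_j$ as in the definition. The field $v-\varepsilon_jw_j$ commutes with $w_j$ and vanishes at $x_j$, so it vanishes on the whole $w_j$-trajectory of $x_j$. Hence, for $t\geq 0$ and large $j$,
\[
g_{w_j}^t(x_j)=g_v^{t/\varepsilon_j}(x_j)\in U.
\]
In the limit, $g_w^t(x)\in U$. Taking $x=x_0$ and shrinking $U$ gives the last assertion.
\end{proof}

\section{A lemma on Hermitian matrix polynomials and the stability theorem}

Let $\mathcal H_{m,n}$ be the space of polynomials of degree at most $m$ whose coefficients are Hermitian $n\times n$ matrices. The reality condition $L_{\tau(\lambda)}=\sigma L_\lambda^*$ of \cite{Iz} reduces to this one: an affine change of $\lambda$ turns the anti-holomorphic involution $\tau$ into complex conjugation, and one then multiplies $L_\lambda$ by $\sigma^{-1/2}$.

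We regard the spectral curve of $L\in\mathcal H_{m,n}$ as a \emph{reduced} affine curve. Thus a point is not counted as singular merely because it lies on a multiple component. A point of the curve is real if and only if its coordinate $\lambda$ is real. Call the curve \emph{admissible} if
\begin{enumerate}
\item the normalization of each irreducible component has genus zero;
\item all singular points are real.
\end{enumerate}

\begin{lemma}\label{rigid}
Let $L,\widetilde L\in\mathcal H_{m,n}$ have the same characteristic polynomial, and let their spectral curve be admissible. Then $\widetilde L_\lambda=UL_\lambda U^{-1}$ for a constant unitary matrix $U$.
\end{lemma}

We postpone the proof to Section \ref{proofSec}.

\begin{remark}
Lemma 1 of \cite{Iz} is the case of a simple leading coefficient and smooth components with intersections of order at most two. Remark 3.2 there anticipates that the last two restrictions can be relaxed. If $m=1$ and the curve is a union of lines, Lemma \ref{rigid} amounts to the Motzkin--Taussky theorem that Hermitian matrices with property L commute \cite{MT}.
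\end{remark}

\begin{theorem}\label{thmStab}
Consider an equation \eqref{lax} on a submanifold $\mathcal L\subset\mathcal H_{m,n}$. Let $N$ be a finite, possibly empty, collection of continuous first integrals. Suppose that $L^0\in\mathcal L$ has the following properties:
\begin{enumerate}
\item its spectral curve is admissible;
\item it is isolated in the set of all $L\in\mathcal L$ which are unitarily conjugate to $L^0$ and satisfy $N(L)=N(L^0)$.
\end{enumerate}
Then $L^0$ is a stable equilibrium.
\end{theorem}

\begin{proof}
The coefficients of the characteristic polynomial are first integrals. By Lemma \ref{rigid}, their joint level set with $N$ through $L^0$ is the set in the second assumption. Proposition \ref{isolated} applies.
\end{proof}

\section{The converse theorem}

Let $m\ge1$, and let $B=\diag(b_1,\dots,b_n)$ have distinct real entries. Denote by $\mathcal H_{m,n}(B)$ the set of $L\in\mathcal H_{m,n}$ whose coefficient of $\lambda^m$ is $B$. Each $\phi\in\R[\lambda,\lambda^{-1},\mu]$ defines a vector field on $\mathcal H_{m,n}(B)$,
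\[
v_\phi(L)=[L_\lambda,\ \ii\,\phi(\lambda,L_\lambda)_+],
\]
where $+$ denotes the polynomial part of the expansion at $\lambda=\infty$. These fields commute by the Adler--Kostant--Symes theorem; see \cite{RS} or \cite[Section 2.2]{IzSing}. They are complete, since they preserve $\Tr L_\lambda^2$ for each real $\lambda$.

Give $\lambda$ weight $1$ and $\mu$ weight $m$. Let $d$ be the highest weight of a monomial of $\phi$, and let $\Phi$ be the part of $\phi$ of weight $d$. We say that $\phi$ is \emph{separating} if $d\ge1$ and, for both $k=d-1$ and $k=d$,
\begin{equation}\label{sep}
\text{the numbers }\ \partial_\lambda^k\Phi(1,b_1),\ \dots,\ \partial_\lambda^k\Phi(1,b_n)\ \text{ are pairwise distinct.}
\end{equation}
For example, the monomial $\lambda^{-j}\mu^l$ with $1\le j<lm$ is separating whenever $b_1^l,\dots,b_n^l$ are distinct.

\begin{theorem}\label{thmConv}
Let $\phi$ be separating, and let $L^0\in\mathcal L=\mathcal H_{m,n}(B)$. The following are equivalent:
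\begin{enumerate}[(a)]
\item $L^0$ is a stable equilibrium of $v_\phi$;
\item $L^0$ satisfies the assumptions of Theorem \ref{thmStab} with $N$ empty;
\item $L^0_\lambda=\diag(\mu_1(\lambda),\dots,\mu_n(\lambda))$, and the polynomials $\mu_i-\mu_j$, $i\ne j$, have only real roots.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (c), the curve is the union of the graphs of the $\mu_i$ and is admissible. A unitary matrix commuting with $B$ is diagonal, so it commutes with $L^0$. Thus (c) implies (b), and (b) implies (a) by Theorem \ref{thmStab}.

Assume (a), and write $v=v_\phi$. For real $s$, define $T_s\colon\mathcal L\to\mathcal L$ by $(T_sL)_\lambda=L_{\lambda+s}$. Taking the polynomial part commutes with shifts of $\lambda$, so the field $v^s=(T_s)_*v$ is
\[
v^s(L)=[L_\lambda,\ \ii\,\phi(\lambda+s,L_\lambda)_+]=\sum_{k=0}^d s^ku_k(L),\qquad u_k=\frac1{k!}\,v_{\partial_\lambda^k\phi}.
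\]
The Taylor series stops at $k=d$ because terms of negative weight have no polynomial part.

\emph{Step 1: $L^0$ is diagonal.} Suppose that $u_k(L^0)\ne0$ for some $k$, and take the least such $k$. For $s>0$ put
\[
x_s=T_{-s}L^0,\qquad w_s=(T_{-s})_*\sum_{l\ge k}s^{l-k}u_l.
\]
Since $v=(T_{-s})_*v^s$, we have $[v,w_s]=0$ and $v(x_s)=s^kw_s(x_s)$. As $s\to0$, we have $x_s\to L^0$ and $w_s\to u_k$. So $u_k$ is a drift at $L^0$, contrary to Proposition \ref{drift}. Hence all $u_k$ vanish at $L^0$. For $k=d$ this says that $L^0$ commutes with $\partial_\lambda^d\Phi(1,B)$. By \eqref{sep}, $L^0$ is diagonal. Denote its entries by $\mu_i(\lambda)$.

\emph{Step 2: the roots are real.} Suppose that $\mu_1-\mu_2$ has a non-real root $\lambda_0$. We construct homoclinic trajectories of $v^s$ by the dressing method \cite{ZS}, as is done for non-real double points in \cite{EFM}. Put
\[
A(\lambda)=\ii\,\phi(\lambda+s,L^0_\lambda)_+=\ii\diag(\xi_1(\lambda),\dots,\xi_n(\lambda)),\qquad \nu(s)=\im\,(\xi_1-\xi_2)(\lambda_0).
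\]
Each $\xi_i$ is a real polynomial in $\lambda$ and $s$. Its coefficient of $s^d$ is constant, and its coefficient of $s^{d-1}$ is $\lambda\,\partial_\lambda^{d-1}\Phi(1,b_i)/(d-1)!$ plus a constant. By \eqref{sep}, the coefficient of $s^{d-1}$ in the polynomial $\nu$ is non-zero. So $\nu(s)\ne0$ for all small $s\ne0$.

Let $\Pi$ be the orthogonal projector onto a line in the span of the basis vectors $e_1,e_2$, and let $\Pi^\perp=\E-\Pi$. Define
\[
\beta=\frac{\lambda-\bar\lambda_0}{\lambda-\lambda_0},\qquad G=\Pi^\perp+\beta\Pi,\qquad L^\Pi=GL^0G^{-1}.
\]
On this span, $L^0$ is scalar modulo $(\lambda-\lambda_0)(\lambda-\bar\lambda_0)$, so $L^\Pi$ is a polynomial. Since $G$ is unitary for real $\lambda$ and $G(\infty)=\E$, we get $L^\Pi\in\mathcal L$.

Now let $\Pi(t)$ project onto the vector $\exp(-tA(\bar\lambda_0))(e_1+e_2)$. Then $\Pi^\perp\dot\Pi\Pi=-\Pi^\perp A(\bar\lambda_0)\Pi$, and taking adjoints gives $\Pi\dot\Pi\Pi^\perp=\Pi A(\lambda_0)\Pi^\perp$. Therefore
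\[
\dot GG^{-1}=(\beta-1)\,\Pi A(\lambda_0)\Pi^\perp+(\beta^{-1}-1)\,\Pi^\perp A(\bar\lambda_0)\Pi=GAG^{-1}-(GAG^{-1})_+ .
\]
The matrix $GAG^{-1}$ commutes with $L^\Pi$. Moreover, $(GAG^{-1})_+=\ii\,\phi(\lambda+s,L^\Pi)_+$, because $G^{\pm1}$ are bounded at infinity. It follows that $L^{\Pi(t)}$ is a trajectory of $v^s$.

The ratio of the two coordinates of our vector has absolute value $e^{-\nu(s)t}$. So for small $s\ne0$, the projector $\Pi(t)$ tends to a diagonal one as $t\to-\infty$, and $L^{\Pi(t)}\to L^0$. The point $L^1=L^{\Pi(0)}$ does not depend on $s$. It differs from $L^0$, since its $(1,2)$ entry is $\frac14(\mu_1-\mu_2)(\beta^{-1}-\beta)$.

Applying $T_{-s}$, we obtain trajectories of $v$ which start arbitrarily close to $T_{-s}L^0$ and later reach $T_{-s}L^1$. As $s\to0$ these two points tend to $L^0$ and $L^1$, which contradicts (a).
\end{proof}

\section{Example I: Mishchenko--Fomenko tops}

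Let $\g$ be a compact Lie algebra with an invariant inner product, and let $\h$ be a Cartan subalgebra. Fix $A,B\in\h$ with $A$ regular. A Mishchenko--Fomenko top \cite{MF} is the equation
\begin{equation}\label{mf}
\dot X=[X,\psi X],
\end{equation}
where $\psi\colon\g\to\g$ is self-adjoint and satisfies $[\psi X,A]=[X,B]$. Such an operator preserves $\h$ and equals $\ad_A^{-1}\ad_B$ on $\h^\perp$. Hence it commutes with $\ad_K$ for every $K\in\h$.

The points of $\h$ are known to be stable equilibria \cite{Iz}. For the other equilibria, \cite[Remark 5.1]{Iz} suggests an argument through non-resonance for generic $B$. Shifting the spectral parameter in the Lax matrix $X+\lambda A$ gives an explicit condition instead.

\begin{proposition}\label{mfProp}
If $K=\psi A-B$ is regular, then the stable equilibria of \eqref{mf} are exactly the points of $\h$.
\end{proposition}

\begin{proof}
The norm of $X$ and its projection to $\h$ are first integrals, and a point of $\h$ is the only point of its level set. So it is a stable equilibrium. Conversely, let $X_0$ be an equilibrium, and put $X_s=X_0+sA$. Then
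\[
[X_s,\psi X_s]=s[X_0,\psi A]+s[A,\psi X_0]=s[X_s,K].
\]
The field $X\mapsto[X,K]$ commutes with \eqref{mf}, so it is a drift at $X_0$. If $X_0$ is stable, Proposition \ref{drift} gives $[X_0,K]=0$, that is, $X_0\in\h$.
\end{proof}

For $\g=\mathfrak{su}(2)$, the assumption excludes only scalar $\psi$, for which every point is a stable equilibrium.

\section{Example II: the multidimensional rigid body}

Let $J$ be a positive definite symmetric $n\times n$ matrix, possibly with multiple eigenvalues. The free rigid body with mass tensor $J$ is described by
\begin{equation}\label{body}
\dot M=v(M)=[M,\Omega]=[J,\Omega^2],\qquad M=J\Omega+\Omega J\in\so(n,\R).
\end{equation}
Manakov's Lax pair \cite{Man} is $L_\lambda=M+\lambda J^2$, $A_\lambda=\Omega+\lambda J$. The polynomial $-\ii L_{\ii\lambda}$ is Hermitian, so in this section the \emph{real} points of the spectral curve are those with $\re\lambda=0$. Let $\pi(M)$ be the block-diagonal part of $M$ with respect to the eigenspaces of $J$. By \eqref{body}, it is conserved. This is the Noether integral of a symmetric body.

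An equilibrium $M_0$, with angular velocity $\Omega_0$, is \emph{regular} if $\R^n$ is an orthogonal sum of planes and lines which are invariant under both $J$ and $\Omega_0$. Otherwise it is \emph{exotic}. For a regular equilibrium, fix such a decomposition with $\Omega_0\ne0$ on each plane. We call its summands \emph{blocks}, and its lines \emph{fixed axes}.

On the $i$-th plane, let $\pm\ii\omega_i$, with $\omega_i>0$, be the eigenvalues of $\Omega_0$, and let $a_i\le b_i$ be those of $J^2$. The angular momentum in this plane is $m_i=\omega_i(\sqrt{a_i}+\sqrt{b_i})$. Call the plane \emph{round} if $a_i=b_i$, and \emph{oblong} otherwise.

\begin{theorem}\label{thmBody}
For every positive definite $J$ and every equilibrium $M_0$ of \eqref{body}, the following are equivalent:
\begin{enumerate}[(a)]
\item $M_0$ is stable;
\item $M_0+\lambda J^2$ satisfies the assumptions of Theorem \ref{thmStab} with $N=\pi$;
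\item $M_0$ is regular, and the following three conditions hold:
\begin{enumerate}[1.]
\item the interval $[a_i,b_i]$ of an oblong plane does not contain the eigenvalue of $J^2$ on any fixed axis;
\item the intervals of any two oblong planes are disjoint, or one lies in the interior of the other;
\item for any two planes with $a_i<a_j\le b_j<b_i$,
\begin{equation}\label{ineq}
\frac{m_j}{m_i}\ \ge\ \frac{\sqrt{(b_i-a_j)(b_j-a_i)}+\sqrt{(b_i-b_j)(a_j-a_i)}}{b_i-a_i}.
\end{equation}
\end{enumerate}
\end{enumerate}
\end{theorem}

If $J$ has simple spectrum and $M_0$ is assumed to be regular, this is an explicit form of \cite[Theorem 2]{Iz}. The proof of the general statement consists of five propositions.

\begin{proposition}\label{exotic}
Every stable equilibrium of \eqref{body} is regular.
\end{proposition}

\begin{proof}
We may assume that $J=\diag(J_1,\dots,J_n)$. For $c\ge0$, let $v_c$ be the field \eqref{body} for the mass tensor $J(c)=\sqrt{J^2+c\E}$, written in the variable $M$. If the $J_i$ are distinct, its angular velocity has the entries
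\begin{equation}\label{omegac}
\frac{M_{ij}}{J_i(c)+J_j(c)}=\frac{J_i(c)-J_j(c)}{J_i^2-J_j^2}\,M_{ij}.
\end{equation}
The Euler equations with $\Omega_{ij}=M_{ij}(f_i-f_j)/(J_i^2-J_j^2)$, for fixed $J$ and arbitrary $f\in\R^n$, commute with each other \cite{Man,MF}. So $[v,v_c]=0$. By continuity, this holds for every positive definite $J$.

Put $w_c=(v-v_c)/c$. Differentiating the left side of \eqref{omegac} at $c=0$ shows that $w_c$ converges to
\[
w(M)=\tfrac12[M,J^{-1}\Omega J^{-1}].
\]
Let $M$ be any equilibrium of $v$, so that $[J,\Omega^2]=0$. Then also $[J(c),\Omega^2]=0$. Therefore $M_c=J(c)\Omega+\Omega J(c)$ is an equilibrium of $v_c$, and
\[
v(M_c)=c\,w_c(M_c),\qquad M_c\to M .
\]
Thus $w$ is a drift of $v$ at every point of the set $Z$ of equilibria.

The set $Z$ is invariant under $w$, because $[v,w]=0$. At a point of $Z$, put $K=\Omega J^{-1}\Omega$. Then
\[
2w(M)=JKJ^{-1}-J^{-1}KJ=J[K,J^{-1}]+[K,J^{-1}]J .
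\]
Hence the flow of $w$ on $Z$ is given by
\begin{equation}\label{slow}
\dot\Omega=\tfrac12[\Omega J^{-1}\Omega,J^{-1}]=\tfrac12[\Omega,J^{-1}\Omega J^{-1}].
\end{equation}

Now let $M_0$ be stable. By Proposition \ref{drift}, $w(M_0)=0$. So the symmetric matrices $J$, $\Omega_0^2$ and $\Omega_0J^{-1}\Omega_0$ commute pairwise. Let $e$ be a common eigenvector. If $\Omega_0e=0$, it spans an invariant line. Otherwise $\Omega_0^2e=-\omega^2e$ with $\omega\ne0$. Applying $\Omega_0$ to the equation $\Omega_0J^{-1}\Omega_0e=\kappa e$ then gives $-\omega^2J^{-1}\Omega_0e=\kappa\,\Omega_0e$. So $e$ and $\Omega_0e$ span a plane invariant under $J$ and $\Omega_0$. Pass to the orthogonal complement and repeat.
\end{proof}

From now on $M_0$ is regular. Write $E_{ij}=e_ie_j^T-e_je_i^T$, and consider the following condition.
\begin{itemize}
\item[(S)] No eigenvalue of $J$ on an oblong plane is also an eigenvalue of $J$ on another oblong plane or on a fixed axis.
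\end{itemize}

\begin{proposition}\label{shared}
A stable regular equilibrium satisfies \textup{(S)}.
\end{proposition}

\begin{proof}
Suppose that two oblong planes share an eigenvalue $p$. In a suitable orthonormal basis of their sum,
\[
J=\diag(p,q,p,q'),\qquad \Omega_0=\omega_1E_{12}+\omega_2E_{34},\qquad q,q'\ne p .
\]
The matrix $E_{13}$ commutes with $J$, so the field $M\mapsto[M,E_{13}]$ commutes with $v$. This field does not vanish at $M_0$. By Proposition \ref{drift}, it suffices to show that it is a drift at $M_0$.

Take $\Omega=\omega_1E_{12}+\omega_2E_{34}+uE_{13}+zE_{24}$, and leave the other blocks unchanged. Above the diagonal, the matrices $[J,\Omega^2]$ and $[M,E_{13}]$ can have non-zero entries only in positions $(2,3)$ and $(1,4)$. The equation $v(M)=\varepsilon[M,E_{13}]$ reads
\[
(q-p)(\omega_1u+\omega_2z)=\varepsilon m_1,\qquad (q'-p)(\omega_2u+\omega_1z)=\varepsilon m_2 .
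\]
If $\omega_1\ne\omega_2$, this system has a solution with $u,z=O(\varepsilon)$, as required. If $\omega_1=\omega_2$, replace $\omega_2$ by $\omega_2+1/j$, change $m_2$ accordingly, and choose $\varepsilon_j>0$ so small that $|u|,|z|<1/j$.

If $p$ is shared by an oblong plane and a fixed axis $e_3$, take $\Omega=\omega_1E_{12}+uE_{13}$. The only equation is then $(q-p)\omega_1u=\varepsilon m_1$, and the conclusion is the same.
\end{proof}

The spectral curve of $M_0$ is the union of the curves of the blocks. A fixed axis on which $J^2=a$ gives the line $\mu=a\lambda$. The $i$-th plane gives
\[
(a_i\lambda-\mu)(b_i\lambda-\mu)+m_i^2=0,
\]
which is a hyperbola for an oblong plane and a pair of parallel lines for a round one. So the curve of each block is smooth and has rational components. The curves of two blocks either coincide or have no common component. Consequently, the spectral curve is admissible if and only if any two different block curves meet only at real points.

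For $J$ with simple spectrum, the next statement is due to Izosimov \cite{IzNonlin}. We give a direct proof for all $J$.

\begin{proposition}\label{nonreal}
The spectral curve of a stable regular equilibrium is admissible.
\end{proposition}

\begin{proof}
Suppose that the curves of two blocks $W_1,W_2$ are different and meet at a point $(\lambda_0,\mu_0)$ with $\re\lambda_0\ne0$. Let $\omega_1,\omega_2$ be the frequencies of these blocks, with frequency zero for a fixed axis. Put $L=M_0+\lambda_0J^2$ and $A=\Omega_0+\lambda_0J$. These matrices commute and preserve the blocks. So there are a non-zero complex column $f$ supported on $W_1$ and a non-zero complex row $\ell$ supported on $W_2$ with
\[
Lf=\mu_0f,\quad Af=\xi_1f,\qquad \ell L=\mu_0\ell,\quad \ell A=\xi_2\ell .
\]
We have $\re\xi_1=\re\lambda_0\cdot f^*Jf/f^*f$, and similarly for $\xi_2$. Thus $\re(\xi_1+\xi_2)$ is non-zero and has the sign of $\re\lambda_0$. The identity $A^2=\Omega_0^2+\lambda_0L$ gives $\xi_i^2=\lambda_0\mu_0-\omega_i^2$, whence
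\begin{equation}\label{eig}
\xi_1-\xi_2=\frac{\omega_2^2-\omega_1^2}{\xi_1+\xi_2}.
\end{equation}

\emph{Case 1: $\omega_1\ne\omega_2$.} Number the blocks so that $(\omega_2^2-\omega_1^2)\re\lambda_0>0$. The linearized equation is $\delta\dot M=[\delta M,A]+[L,\delta\Omega]$. It implies
\[
\frac{\mathrm d}{\mathrm dt}(\ell\,\delta M f)=(\xi_1-\xi_2)\,\ell\,\delta M f .
\]
The functional $\delta M\mapsto\ell\,\delta Mf$ is non-zero on $\so(n,\R)$, since $\ell$ and $f$ are supported on different blocks. So $\xi_1-\xi_2$ is an eigenvalue of the linearization. Its real part is positive by \eqref{eig}, and $M_0$ is unstable.

\emph{Case 2: $\omega_1=\omega_2=\omega$.} Different lines $\mu=a\lambda$ meet only at $\lambda=0$, so both blocks are planes. Let $p\le q$ and $p'\le q'$ be the eigenvalues of $J$ on them. These pairs differ, because the curves do. By \eqref{eig}, $\xi_1=\xi_2$ is an eigenvalue of $A$ on both planes. For $s=\xi_1/\lambda_0$ this means
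\[
(s-p)(s-q)=(s-p')(s-q')=-\omega^2/\lambda_0^2 .
\]
The first equality shows that $s$ is real. Then $\lambda_0^2$ is real, and it is positive because $\re\lambda_0\ne0$. So $s$ is interior to both $[p,q]$ and $[p',q']$. The first equality now prevents either interval from containing the other. We may therefore assume $p<p'<q<q'$.

Choose a basis of $W_1\oplus W_2$ in which $J=\diag(p,q,p',q')$ and $\Omega_0=\omega I_1$, where
\[
I_1=E_{12}+E_{34},\qquad I_2=E_{13}-E_{24},\qquad I_3=E_{14}+E_{23}.
\]
These matrices span one summand of $\so(4)=\so(3)\oplus\so(3)$. Every $\Omega=\sum x_lI_l$ has scalar square. Extended by $\Omega_0$ on the other blocks, it is therefore an equilibrium.

Write $J^{-1}=\diag(k_1,k_2,k_3,k_4)$, so that $k_1>k_3>k_2>k_4$. The projection of $J^{-1}\Omega J^{-1}$ to our summand is $\sum\beta_lx_lI_l$, where
\[
2\beta_1=k_1k_2+k_3k_4,\qquad 2\beta_2=k_1k_3+k_2k_4,\qquad 2\beta_3=k_1k_4+k_2k_3 .
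\]
Hence \eqref{slow} preserves this three-dimensional family of equilibria, and on it becomes the classical Euler equation $\dot x=\pm\,x\times(\beta_1x_1,\beta_2x_2,\beta_3x_3)$. Since
\[
2(\beta_1-\beta_2)=(k_1-k_4)(k_2-k_3)<0,\qquad 2(\beta_1-\beta_3)=(k_1-k_3)(k_2-k_4)>0,
\]
the point $x=(\omega,0,0)$ is a rotation about the middle axis. It is unstable for \eqref{slow}. By Proposition \ref{drift}, applied to the set $Z$ of all equilibria, $M_0$ is unstable for \eqref{body}.
\end{proof}

\begin{proposition}\label{finite}
If a regular equilibrium satisfies \textup{(S)}, then the second assumption of Theorem \ref{thmStab} holds with $N=\pi$.
\end{proposition}

\begin{proof}
Let $M+\lambda J^2=U(M_0+\lambda J^2)U^{-1}$, where $U$ is unitary, $M$ is real, and $\pi(M)=\pi(M_0)$. Then $U$ commutes with $J$. Hence $\pi(M)=U\pi(M_0)U^{-1}$, so $U$ also commutes with $\pi(M_0)$.

The matrix $\pi(M_0)$ is the part of $M_0$ supported on the round planes. Let $e$ be an eigenvector of $J$ in an oblong plane, with eigenvalue $p$. By (S),
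\[
\Ker\pi(M_0)\cap\Ker(J-p\E)=\C e,
\]
so $e$ is an eigenvector of $U$. Thus conjugation by $U$ fixes $\pi(M_0)$ and multiplies the entry $m_i$ of each oblong block by a number of modulus one. Since $M$ is real, these numbers are $\pm1$. So there are only finitely many such $M$.
\end{proof}

\begin{proposition}\label{explicit}
A regular equilibrium satisfies Conditions 1--3 of Theorem \ref{thmBody} if and only if it satisfies \textup{(S)} and its spectral curve is admissible.
\end{proposition}

\begin{proof}
Conditions 1 and 2 imply (S), so we assume (S) throughout. Following \cite{Iz}, put $x=\mu/\lambda$ and $y=-1/\lambda^2$. The curve of a fixed axis becomes a line $x=a$, and the curve of a plane becomes the parabola
\[
y=\chi_i(x)=(x-a_i)(x-b_i)/m_i^2 .
\]
Points with $\lambda=0$ are real, and any other point is real exactly when $y>0$. Points with $y=0$ do not come from the affine spectral curve. So admissibility means that whenever two different lines or parabolas meet in $\C^2$, the coordinate $y$ lies in $[0,\infty)$.

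For a line and a parabola this is Condition 1. For two round planes it always holds, because the intersections have real $x$. It remains to consider an oblong plane $i$ and another plane $j$. By (S), there are four possibilities.

\emph{The intervals are disjoint.} Then $\chi_i-\chi_j$ changes sign in the gap between them, so all its roots are real. The two functions are never negative simultaneously, and the requirement holds.

\emph{The plane $j$ is round and $a_j\in\{a_i,b_i\}$.} Then $a_j$ is a root of $\chi_i-\chi_j$, so all roots are real. The requirement holds because $\chi_j\ge0$ on $\R$.

\emph{The endpoints strictly interlace.} Then $\chi_i-\chi_j$ changes sign on the overlap, where both functions are negative. The requirement fails. This is the case excluded by Condition 2.

\emph{One interval lies in the interior of the other,} say $a_i<a_j\le b_j<b_i$. The intersections are given by
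\[
\rho(x)=\frac{m_j^2}{m_i^2},\qquad\text{where}\quad \rho(x)=\frac{(x-a_j)(x-b_j)}{(x-a_i)(x-b_i)} .
\]
We need both solutions to lie on the arc $\RP^1\setminus[a_i,b_i]$. The function $\rho$ tends to $+\infty$ at both ends of this arc, and to $-\infty$ at both ends of $(a_i,b_i)$. Since it has degree two, it covers a ray $[\kappa_+,\infty)$ twice on the arc, and a disjoint ray $(-\infty,\kappa_-]$ twice on the interval. So the requirement is $m_j^2/m_i^2\ge\kappa_+$.

The critical values $\kappa_-<\kappa_+$ are the roots of the discriminant of the quadratic equation $\rho(x)=\kappa$. This discriminant is
\[
(b_i-a_i)^2\kappa^2-2(\alpha+\gamma)\kappa+(b_j-a_j)^2,
\]
where $\alpha=(b_i-a_j)(b_j-a_i)$ and $\gamma=(b_i-b_j)(a_j-a_i)$. Since $\alpha-\gamma=(b_i-a_i)(b_j-a_j)$, its roots are $\kappa_\pm=(\sqrt\alpha\pm\sqrt\gamma)^2/(b_i-a_i)^2$. This gives \eqref{ineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmBody}]
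Propositions \ref{exotic}, \ref{shared}, \ref{nonreal} and \ref{explicit} show that (a) implies (c). Propositions \ref{explicit} and \ref{finite} show that (c) implies (b). Theorem \ref{thmStab} shows that (b) implies (a).
\end{proof}

\begin{remark}
The perturbation $M_c$ used in Proposition \ref{exotic} generally changes the spectrum of $M$. We make no claim about instability under perturbations confined to one coadjoint orbit.
\end{remark}

\section{Counterexamples}

\begin{cexample}
The second assumption of Theorem \ref{thmStab} cannot be omitted, even at an equilibrium. Take the body $J=\diag(q,p,p,p)$ with $q\ne p$, and let $\Omega_0=\omega_1E_{12}+\omega_2E_{34}$ with $\omega_1>0$. For $\omega_2=0$, the spectral curve consists of a hyperbola and one of its asymptotes, so it is admissible. However, (S) fails and the rotation is unstable.

The same body shows that the Noether integral is needed in Theorem \ref{thmBody}(b). For every $\omega_2>0$, however small, the rotation is stable by Theorem \ref{thmBody}. Yet it is not isolated in its isospectral set, which contains its orbit under the symmetry group $\mathrm{SO}(3)$.
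\end{cexample}

\begin{cexample}
Condition \eqref{sep} for $k=d$ cannot be omitted from Theorem \ref{thmConv}. Let $m=1$ and $\phi=\mu$. Then $d=1$, and \eqref{sep} holds for $k=0$. But $v_\phi=0$, so non-diagonal polynomials are stable equilibria too.
\end{cexample}

\begin{cexample}
Neither can condition \eqref{sep} for $k=d-1$. Let $m=n=2$, $B=\diag(1,-1)$, and $\phi=\lambda^{-5}\mu^3-\lambda^{-1}\mu$. Then $d=1$ and $\partial_\lambda\Phi(1,\pm1)=\mp4$, while $\Phi(1,\pm1)=0$. For $L_\lambda=B\lambda^2+B_1\lambda+B_0$, the matrix $\phi(\lambda,L_\lambda)_+=B_1+BB_1B$ is real and diagonal. So the flow acts by conjugation with diagonal unitary matrices, and it preserves the distance to every diagonal polynomial. In particular, $L^0_\lambda=(\lambda^2+1)B$ is stable, although its spectral curve is singular at $\lambda=\pm\ii$.
\end{cexample}

\section{Proof of Lemma \ref{rigid}}\label{proofSec}

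The proof in \cite{Iz} counts the poles of an eigenvector on the whole spectral curve. We work instead on the half of the curve lying over the upper half-plane, an object familiar from the theory of self-adjoint determinantal representations \cite{Vin}, and use the maximum principle.

Write $\det(\mu\E-L_\lambda)=\prod P_i^{r_i}$, where the $P_i$ are distinct, irreducible, and monic in $\mu$. Put $R=\prod P_i$, and let $\Delta$ be the finite set of $\lambda$ for which $R(\lambda,\cdot)$ has a multiple root. The identity $R(\lambda,L_\lambda)=0$ holds for real $\lambda$, where $L_\lambda$ is Hermitian, and hence for all $\lambda$. So for $\lambda\notin\Delta$ the matrix $L_\lambda$ is diagonalizable, and each root of $P_i$ has an eigenspace of dimension $r_i$.

Let $\Gamma_i$ be the compact Riemann surface of the curve $P_i=0$. By assumption, it is a sphere. Let $H=\{\im\lambda\ge0\}\cup\{\infty\}$, and let $D_i\subset\Gamma_i$ be the preimage of $H$ under $\lambda$.

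\begin{proposition}\label{disc}
In a suitable coordinate $z$ on $\Gamma_i$, we have $D_i=\{|z|\le1\}$ and $\lambda^{-1}(\RP^1)=\{|z|=1\}$. The function $\lambda$ is unramified on this circle.
\end{proposition}

\begin{proof}
For real $\lambda$, all roots of $P_i$ are real. So $P_i$ has real coefficients, and complex conjugation induces an anti-holomorphic involution of $\Gamma_i$. Its fixed points lie over $\RP^1$. Conversely, the points over $\R\setminus\Delta$ are fixed, and they are dense in $\lambda^{-1}(\RP^1)$. Thus the fixed set is $\lambda^{-1}(\RP^1)$.

An anti-holomorphic involution of the sphere which has fixed points is $z\mapsto1/\bar z$ in some coordinate. The two complementary discs are mapped to opposite half-planes, and we replace $z$ by $1/z$ if necessary. At a ramification point on the circle, the preimage of $\RP^1$ would not be a smooth arc.
\end{proof}

\begin{proposition}\label{frame}
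There is a holomorphic $n\times r_i$ matrix function $h$ on a neighborhood of $D_i$ such that $h$ has rank $r_i$ everywhere on $D_i$, satisfies $(L_\lambda-\mu\E)h=0$, and satisfies $h^*h=\E$ on $\partial D_i$.
\end{proposition}

\begin{proof}
The kernel of $L_{\lambda(z)}-\mu(z)\E$ in $\C(z)^n$ has dimension $r_i$. Its intersection with $\C[z]^n$ is a free direct summand of $\C[z]^n$, since the quotient is torsion-free. A basis of this intersection forms a polynomial matrix $Q(z)$ of rank $r_i$ at every $z\in\C$.

On the unit circle, $Q^*Q$ is a positive definite matrix trigonometric polynomial. By the matrix Fej\'er--Riesz theorem \cite{Ros}, every such polynomial equals $G^*G$ on the circle, where $G(z)$ is a square matrix polynomial invertible for $|z|\le1$. Take $h=QG^{-1}$.
\end{proof}

Choose such functions $h$ for $L$, and $\widetilde h$ for $\widetilde L$, on all the discs $D_i$. For finite $\lambda\in H\setminus\Delta$, the columns of the matrices $h(\gamma)$, where $\gamma$ runs over all points above $\lambda$, form an eigenbasis of $L_\lambda$. The same is true for $\widetilde h$ and $\widetilde L_\lambda$. So there is a unique invertible matrix $U(\lambda)$ such that
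\begin{equation}\label{defU}
U(\lambda)h(\gamma)=\widetilde h(\gamma)\quad\text{for all $\gamma$ above $\lambda$}.
\end{equation}
It satisfies $UL_\lambda=\widetilde L_\lambda U$.

\begin{proposition}\label{extend}
The functions $U$ and $U^{-1}$ extend holomorphically to a neighborhood of $H$ in the Riemann sphere, and $U$ is unitary on $\RP^1$.
\end{proposition}

\begin{proof}
First let $\lambda_0\in\RP^1$. By Proposition \ref{disc}, the points above $\lambda$ depend holomorphically on $\lambda$ near $\lambda_0$. Placing the corresponding matrices $h(\gamma)$ side by side gives a holomorphic $n\times n$ matrix $F(\lambda)$. For real $\lambda\notin\Delta$ it is unitary, because $h^*h=\E$ and different eigenspaces of a Hermitian matrix are orthogonal. By continuity, $F(\lambda_0)$ is unitary, whatever the singularities of the curve over $\lambda_0$ may be. The same holds for the matrix $\widetilde F$ built from $\widetilde h$, and $U=\widetilde FF^{-1}$.

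Now let $\im\lambda_0>0$. Let $\gamma$ be a point above $\lambda_0$, let $e$ be the ramification index of $\lambda$ at $\gamma$, and put $t=\mu-\mu(\gamma)$. By admissibility, the curve is smooth at $(\lambda_0,\mu(\gamma))$. So if $e>1$, then $t$ is a local coordinate, and $\lambda-\lambda_0$ vanishes to order $e$ in $t$. By the Weierstrass division theorem, near $\gamma$ we can write
\[
h=\sum_{j=0}^{e-1}t^jF_{\gamma,j}(\lambda)
\]
with $F_{\gamma,j}$ holomorphic at $\lambda_0$. Reducing the equation $(L_\lambda-\mu\E)h=0$ modulo $\lambda-\lambda_0$ gives
\[
(L_{\lambda_0}-\mu(\gamma)\E)\,F_{\gamma,j}(\lambda_0)=F_{\gamma,j-1}(\lambda_0),\qquad F_{\gamma,-1}=0 .
\]
For $e=1$, both formulas hold trivially.

The columns of $F_{\gamma,0}(\lambda_0)=h(\gamma)$ are independent. So the columns of the matrices $F_{\gamma,j}(\lambda_0)$ form Jordan chains with independent eigenvectors, and are themselves independent. Different points above $\lambda_0$ give different eigenvalues, again by smoothness. The total number of columns is $\sum r_i\deg_\mu P_i=n$. Hence the matrix $F(\lambda)$ formed by all the $F_{\gamma,j}(\lambda)$ is invertible near $\lambda_0$, and so is the analogous matrix $\widetilde F$. The product $\widetilde FF^{-1}$ satisfies \eqref{defU}, so it is the required extension.
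\end{proof}

Let $f\in\C^n$. The functions $|U(\lambda)f|^2$ and $|U(\lambda)^{-1}f|^2$ are subharmonic on the closed disc $H$ and equal $|f|^2$ on its boundary. By the maximum principle, both $U$ and $U^{-1}$ are contractions, so $U$ is unitary throughout $H$. Then
\[
0=\partial_\lambda\partial_{\bar\lambda}|Uf|^2=|U'f|^2
\]
for every $f$. Thus $U$ is constant, and $\widetilde L_\lambda=UL_\lambda U^{-1}$. This proves Lemma \ref{rigid}.

\end{document}
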